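# How weak can the correlation between the entropic and the mathematical measure of spatial inhomogeneity be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garncarek and Piasecki observed on computer generated examples that the entropic measure $f(S)$ is strongly correlated with the inhomogeneity measure $h$. At a fixed length scale we prove this for every number of objects and cells, with optimal constants. If all occupation vectors are equally likely, the linear correlation coefficient exceeds $(4\pi^2/3-12)^{-1/2}=0.9286\ldots$. For the whole Pólya family of clustered distributions it exceeds $(\pi^2/3-2)^{-1/2}=0.8804\ldots$. For independently placed objects the optimal constant is given by an explicit function of one variable and lies between 0.95 and 0.97. The bound 0.95 also holds for random binary images, including the later entropic measure for finite-sized objects. Across length scales, in contrast, the correlation for a single pattern can be negative.

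## 1 Introduction

The inhomogeneity of a pattern divided into cells can be quantified by an entropy deficit or by the variance of the cell counts. Garncarek and Piasecki [1] compared two such measures, $f(S)$ and $h$. They reported linear correlation coefficients 0.9933 and 0.9883 for 9 and 90 objects in four cells, and similarly high values across the length scales of four patterns. The entropic measure was later extended to finite-sized objects [2] and used to quantify complexity [3]. In [2] its similarity to the variance measure was again shown on examples.

Related rigorous results come from other fields. Holst [4] and Quine and Robinson [5] studied sums of functions of multinomial counts as the number of cells grows. Their limiting correlation with the chi-square statistic is a Poisson correlation, which governs the efficiency of tests (see also [6]). In the opposite limit of infinitely many objects, the moments of the entropy reduce to Dirichlet integrals [7]. Harremoës and Topsøe [8] determined the joint range of the Shannon entropy and the sum of squared probabilities, but this range does not determine a correlation coefficient. We know of no earlier lower bound on the correlation of $f(S)$ and $h$ that holds for all finite systems.

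The present paper gives such bounds and shows that several of them are optimal. Two tools are borrowed. One is the Parseval identity in terms of forward differences for Hahn polynomials [9]. The other is the diagonalization of the one-cell conditional expectation, familiar from Kac-type models [10]. Both are rederived below. The new step is a term-by-term comparison of a finite system with an infinite one.

## 2 The two measures and their correlation

Let $n$ objects occupy $\chi\ge2$ cells of size $k\times k$, with occupation numbers $n_1,\dots,n_\chi$. Put $\Omega=n!/\prod_i n_i!$ and $S=\ln\Omega$. The measures of [1] are

$$f(S)=\frac{S_{\max}-S}{\chi},\qquad h=\frac{\chi}{n(\chi-1)}\sum_i\Big(n_i-\frac n\chi\Big)^2. \tag{1}$$

For fixed $n$ and $\chi$ they are increasing affine functions of $\sum_i\ln n_i!$ and $\sum_i n_i^2$, respectively.

A correlation over all configurations requires a choice of weights. With $(a)_x=a(a+1)\cdots(a+x-1)$ we take

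$$W(n_1,\dots,n_\chi)\propto\prod_i\frac{(a)_{n_i}}{n_i!}. \tag{2}$$

For $a>0$ this is the Pólya law. Each new object enters cell $i$ with probability proportional to $a+n_i$, so small $a$ means strong clustering. The three classical statistics are special cases:

- For $a=1$ all occupation vectors are equally likely (Bose–Einstein).
- For $a=\infty$ we have $W\propto\Omega$, so objects are placed independently (Maxwell–Boltzmann).
- For $a=-K$ with $K=k^2$, all binary images with $n$ black pixels among $N=\chi K$ are equally likely (Fermi–Dirac).

Put $d=n$ for $a>0$, and $d=\min(n,N-n,K)$ for binary images. We assume $d\ge2$, since otherwise both measures are constant. Let $r$ be the linear correlation coefficient of $f(S)$ and $h$ under (2). Define

$$R(\alpha)=\sum_{j\ge0}\frac{2\,j!}{(j+1)(j+2)(\alpha+2)_j},\qquad R(0)=\frac{\pi^2}3-2,\quad R(1)=\frac{4\pi^2}3-12, \tag{3}$$

where the two values follow by partial fractions. Define also

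$$\varphi(u)=\int_0^1(1-u)^t\,dt=\frac{u}{-\ln(1-u)},\qquad I_j(\lambda)=\int_0^1v^je^{-\lambda v}\varphi(v)\,dv,$$

$$\Phi(\lambda)=\sum_{j\ge0}t_j,\qquad t_j=\frac{2\lambda^j}{(j+2)!}\Big(\frac{I_j}{I_0}\Big)^2. \tag{4}$$

The correlation has the following properties.

1. For all $n$, $\chi$ and $0<a\le\infty$,
$$r>R(\min(a,1))^{-1/2}.$$
For every $a\le1$ this constant is the infimum of $r$ over $n$ and $\chi$. Thus the infimum is $0.9286\ldots$ for $a=1$, and $0.8804\ldots$ over the whole family (2).

2. For $a=\infty$ and all $n$, $\chi$,
$$r>\Phi(\lambda)^{-1/2},\qquad \lambda=(n-1)\ln\frac{\chi}{\chi-1}.$$
The infimum of $r$ over $n$ and $\chi$ equals $r_*=(\sup_{\lambda>0}\Phi)^{-1/2}$.

3. For binary images $r>0.95$, at every commensurate length scale and concentration with $d\ge2$. The same holds when $f(S)$ is replaced by the measure $S_\Delta$ of [2], an increasing affine function of $\sum_i\ln[n_i!\,(K-n_i)!]$. Moreover $0.95<r_*<0.97$.

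4. Suppose that each *representative* configuration $n_1\ge\dots\ge n_\chi$ is counted once, as in [1]. For fixed $\chi$ and $n\to\infty$ the coefficient converges to the limit (16) below with $a=1$. This limit is at least $0.9286$ for every $\chi$.

5. For a single binary pattern, the correlation of $f(S)$ and $h$ over all length scales can be negative.

Properties 1–3 are proved in Section 3, and properties 4 and 5 in Section 4.

## 3 Derivation of the properties

We repeatedly use Chebyshev's inequality in the following form.

**(T)** Multiplying a weight by a nonnegative nonincreasing function cannot raise the mean of a nondecreasing function.

### An exact formula

First let $a$ be finite, and put $b=(\chi-1)a$ and $A=a+b$. The law of $n_1$ is

$$P[n,a,b](x)=\binom nx\frac{(a)_x(b)_{n-x}}{(a+b)_n},$$

and its support has $d+1$ points. Write $P=P[n,a,b]$ and $P^+=P[n-1,a+1,b+1]$. Direct substitution gives

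$$(n-x)(a+x)P(x)=(x+1)(b+n-x-1)P(x+1)=C\,P^+(x),\qquad C=\frac{nab(A+n)}{A(A+1)}. \tag{5}$$

Let $\Delta g(x)=g(x+1)-g(x)$ and $D\psi(x)=x(b+n-x)\psi(x-1)-(n-x)(a+x)\psi(x)$. By (5),

$$E_P[g\,D\psi]=C\,E_{P^+}[\psi\,\Delta g].$$

The operator $D$ maps a monic polynomial of degree $l-1$ to a polynomial of degree $l$ with leading coefficient $A+l-1$. Hence, for $1\le l\le d$, the monic orthogonal polynomials of $P$ and $P^+$ satisfy $H_l=DH^+_{l-1}/(A+l-1)$, and

$$E_P[gH_l]=\frac{C}{A+l-1}E_{P^+}[H^+_{l-1}\Delta g]. \tag{6}$$

Taking $g=H_l$ gives the ratio of the squared norms and shows that $C/(A+l-1)>0$. The Parseval terms $V_l(g;P)=(E_P[gH_l])^2/E_P[H_l^2]$ therefore obey

$$V_l(g;P)=\frac{C}{l(A+l-1)}\,V_{l-1}(\Delta g;P^+). \tag{7}$$

Given $n_1=x$, the $l$th factorial moment of $n_2$ is $(n-x)(n-x-1)\cdots(n-x-l+1)\,(a)_l/(b)_l$. So the conditional expectation does not raise the degree of a polynomial. It is self-adjoint by exchangeability, and consequently

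$$E[H_l(n_2)\mid n_1]=\theta_lH_l(n_1),\qquad \theta_l=(-1)^l(a)_l/(b)_l.$$

The sums $\sum_iH_l(n_i)$ are thus uncorrelated for different $l$, and

$$\operatorname{Var}\sum_ig(n_i)=\chi\sum_{l=1}^d\,[1+(\chi-1)\theta_l]\,V_l(g;P). \tag{8}$$

The term $l=1$ vanishes. The sum $\sum_i n_i^2$ has only the component $l=2$. Its squared correlation with $\sum_i g(n_i)$ is therefore the share of the term $l=2$ in (8). By (6), the correlation is positive when $\Delta^2g>0$.

Introduce the shifted parameters

$$m_j=n-2-j,\quad a_j=a+2+j,\quad b_j=b+2+j,\quad A_j=a_j+b_j.$$

Let $P_j=P[m_j,a_j,b_j]$, with expectation $E_j$ and constant $C_j$ as in (5). Applying (7) twice gives, for any $g$ with $\Delta^2g>0$,

$$r^{-2}=\sum_{j=0}^{d-2}w_jz_j\gamma_j, \tag{9}$$

where

$$w_j=\frac{2(A+1)(A+2)}{(j+1)(j+2)(A+j+1)(A+j+2)},\qquad \gamma_j=\frac{V_j(\Delta^2g;P_0)}{(E_0\Delta^2g)^2},$$

$$z_j=\frac{1+(-1)^js_j}{1+s_0},\qquad s_j=\frac{(a+1)_{j+1}}{(b+1)_{j+1}}.$$

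The term $j=0$ equals 1. Also $0<s_j\le s_0\le1$, so $0\le z_j\le1$. Formula (9) extends to $a=\infty$ by continuity.

For $g(x)=\ln x!$ we have $\Delta^2g=G$, where

$$G(x)=\ln\frac{x+2}{x+1}=\int_0^1(1-u)^x\varphi(u)\,du.$$

Put

$$\delta_j(x)=(-1)^j\Delta^jG(x)=\int_0^1u^j(1-u)^x\varphi(u)\,du,\qquad c_j=E_j\delta_j.$$

For $0<a<\infty$, iterating (7) gives $\gamma_j=C_0\cdots C_{j-1}(c_j/c_0)^2/[j!\,(A+j+3)_j]$. Equivalently,

$$\frac{\gamma_{j+1}}{\gamma_j}=\frac{C_j(A+j+3)}{(j+1)(A_j-1)A_j}\Big(\frac{c_{j+1}}{c_j}\Big)^2. \tag{10}$$

### Proof of property 1

Let $0<a<\infty$, $\alpha=\min(a,1)$ and $0\le j<n-2$. Identity (5) gives two expressions for the same quantity:

$$C_jc_{j+1}=E_j[(m_j-X)(a_j+X)\delta_{j+1}(X)]=E_j[X(b_j+m_j-X)\delta_{j+1}(X-1)]. \tag{11}$$

We bound each expression and multiply the bounds.

With $y=-\frac12\ln(1-u)$ we have $\varphi(u)/(1-u/2)=(\tanh y)/y$, which decreases in $u$. By (T), the means of $u$ and of $u/(1-u)$ under the weight $u^j(1-u)^x\varphi(u)$ can only grow when $\varphi$ is replaced by $1-u/2$. Moreover

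$$\int_0^1u^j(1-u)^x(1-u/2)\,du=\frac{j!\,x!\,(2x+j+3)}{2\,(x+j+2)!}.$$

Writing $\eta(x)=1/(2x+j+3)$, we obtain

$$\frac{\delta_{j+1}(x)}{\delta_j(x)}\le\frac{(j+1)(1+\eta(x))}{x+j+3},\qquad \frac{x\,\delta_{j+1}(x-1)}{\delta_j(x)}\le(j+1)(1-\eta(x)). \tag{12}$$

The second left-hand side is read as 0 at $x=0$. Put $\bar\eta=E_j[\eta\delta_j]/c_j$.

The ratio $(a_j+x)/(x+j+3)$ lies between 1 and $a_j/(j+3)$, so it is at most $a_j/(\alpha+j+2)$. The first expression in (11) therefore yields

$$\frac{C_jc_{j+1}}{c_j}\le(j+1)(1+\bar\eta)\,\frac{m_ja_j}{\alpha+j+2}. \tag{13}$$

The second expression yields $C_jc_{j+1}/c_j\le(j+1)(1-\bar\eta)\,U$. Here $U$ is the mean of $b_j+m_j-X$ under the weight $P_j(x)\delta_j(x)(1-\eta(x))$.

To bound $U$, note that $\delta_j(x)(x+j+1)!/(j!\,x!)$ is the mean of the decreasing function $\varphi$ under a Beta$(j+1,x+1)$ law. It thus increases with $x$, and so does $1-\eta(x)$. By (T), $U$ is at most the mean of $b_j+m_j-X$ under the weight $P_j(x)\,x!/(x+j+1)!$.

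Under this last weight, $Y=X+j+1$ has the law $P[n-1,a+1,b_j]$ conditioned on $Y\ge j+1$. Removing the condition can only raise the mean of $m_j-X=n-1-Y$. Hence

$$U\le b_j+\frac{(n-1)b_j}{A+j+3}=\frac{b_j(A_j+m_j)}{A+j+3}.$$

Now multiply the two bounds and use $(1+\bar\eta)(1-\bar\eta)\le1$:

$$\Big(\frac{C_jc_{j+1}}{c_j}\Big)^2\le\frac{(j+1)^2\,C_jA_j(A_j+1)}{(\alpha+j+2)(A+j+3)}.$$

Substitution in (10) gives

$$\frac{\gamma_{j+1}}{\gamma_j}\le\frac{j+1}{\alpha+j+2}\cdot\frac{A+2j+5}{A+2j+3},\qquad\text{so that}\qquad \gamma_j\le\frac{j!}{(\alpha+2)_j}\cdot\frac{A+2j+3}{A+3}. \tag{14}$$

The last factor is absorbed by $w_j$, because

$$(A+3)(A+j+1)(A+j+2)-(A+1)(A+2)(A+2j+3)=j(3A+5)+j^2(A+3)\ge0.$$

We conclude that

$$w_jz_j\gamma_j\le\frac{2\,j!}{(j+1)(j+2)(\alpha+2)_j}. \tag{15}$$

This bound persists at $a=\infty$. Since (9) is a finite sum, $r^{-2}<R(\alpha)$.

For optimality, fix $a<\infty$ and $\chi$, and let $n\to\infty$. The law $P_j$ is a mixture of binomial laws with success probability $p\sim\mathrm{Beta}(a_j,b_j)$. Thus $c_j=E\int_0^1u^j\varphi(u)(1-pu)^{m_j}du$. The substitution $v=m_jpu$ and dominated convergence give

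$$m_j^{\,j+1}c_j\to j!\,E[p^{-j-1}]=\frac{j!\,\Gamma(a+1)\Gamma(A_j)}{\Gamma(a_j)\Gamma(A+j+3)}.$$

By (10), $\gamma_{j+1}/\gamma_j\to(j+1)b_j(A_j+1)/[a_j(A+j+3)(A_j-1)]$. The summable bound (15) allows us to pass to the limit in (9):

$$\lim_{n\to\infty}r^{-2}=\sum_{j\ge0}w_jz_j\,\frac{j!\,(b+2)_j}{(a+2)_j\,(A+3)_j}\cdot\frac{A+2j+3}{A+3}. \tag{16}$$

As $\chi\to\infty$, the terms of (16) tend to those of $R(a)$, and (15) again dominates them. So the constant is optimal for $a\le1$. Finally $R(a)\uparrow R(0)$ as $a\downarrow0$. Together with property 3 for binary images, this gives the infimum over the whole family. ∎

### Proof of property 2

Put $m=n-2$, $p=1/\chi$, $q=1-p$ and $\rho=p/q$. Put also $\ell=\ln(1+\rho)$ and $\kappa=\ell/\rho<1$, so that $\lambda=(m+1)\ell$. At $a=\infty$ the ingredients of (9) are

$$w_j=\frac2{(j+1)(j+2)},\qquad z_j=\frac{1+(-1)^j\rho^{j+1}}{1+\rho},$$

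$$\gamma_j=\binom mj(pq)^j\Big(\frac{c_j}{c_0}\Big)^2,\qquad c_j=\int_0^1u^j(1-pu)^{m-j}\varphi(u)\,du.$$

The substitution $1-pu=e^{-\ell v}$ maps $[0,1]$ onto itself and gives

$$c_j=\Big(\frac\ell p\Big)^{j+1}\int_0^1v^je^{-\lambda v}\,\omega_j(v)\,\varphi(u(v))\,dv,\qquad \omega_j(v)=\Big(\frac{e^{\ell v}-1}{\ell v}\Big)^j.$$

The function $u(v)$ is concave and $u'(1)=\kappa$. Hence $\kappa(1-v)\le1-u\le1-v$. By (T) and Jensen's inequality,

$$\varphi(v)\ge\varphi(u)\ge\int_0^1\kappa^t(1-v)^t\,dt\ge\varphi(v)\int_0^1\kappa^t\,dt\ge\sqrt\kappa\,\varphi(v).$$

It follows that

$$\frac{c_j}{c_0}\le\kappa^{-1/2}\Big(\frac\ell p\Big)^j\frac{I_j}{I_0}\,\bar\omega_j,$$

where $\bar\omega_j$ is the mean of $\omega_j$ under the weight $v^je^{-\lambda v}\varphi(v)$ on $[0,1]$.

We bound $\bar\omega_j$ in two ways. Since $\omega_j$ is nondecreasing, $\bar\omega_j\le\omega_j(1)=\kappa^{-j}$. By (T), $\bar\omega_j$ is also at most the mean of $\omega_j$ under $v^je^{-\lambda v}$ on $(0,\infty)$. The substitution $y=e^{-\ell v}$ evaluates that mean as $(m+1)^j(m-j)!/m!$.

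Using the product of these two bounds for $\bar\omega_j^2$, we find

$$\gamma_j\le\frac1\kappa\,\frac{\lambda^j}{j!}\Big(\frac{I_j}{I_0}\Big)^2,\qquad\text{that is,}\qquad w_j\gamma_j\le\frac{t_j}{\kappa}. \tag{17}$$

It remains to absorb the factor $1/\kappa$. If $\chi\ge3$, then $\rho\le\frac12$, and for $j\ge1$

$$z_j\le\frac{1+\rho^3}{1+\rho}=1-\rho+\rho^2\le1-\frac\rho2\le\kappa.$$

Each term of (9) is then at most $t_j$.

If $\chi=2$, then $\kappa=\ln2>\frac12$, and $z_j$ is 0 for odd $j$ and 1 for even $j$. By (T), $I_{j+1}/I_j\le\min(1,(j+1)/\lambda)$. Hence $t_{j+1}/t_j\le(j+1)/(j+3)<1$, and $t_{2i}/\kappa<t_{2i-1}+t_{2i}$ for $i\ge1$.

In both cases $r^{-2}<\Phi(\lambda)$.

Conversely, let $n,\chi\to\infty$ with $n/\chi\to\lambda$. Then $z_j\to1$, $c_j\to I_j(\lambda)$ and $\binom mj(pq)^j\to\lambda^j/j!$. By (15) and dominated convergence, $r^{-2}\to\Phi(\lambda)$, which is the Poisson correlation of the type considered in [4–6]. The infimum of $r$ is therefore $r_*$. ∎

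### Proof of property 3

We first show that for every binomial or hypergeometric variable $X$,

$$\operatorname{Var}G(X)\le0.3\,(E\,G(X))^2. \tag{18}$$

For such a law $P$, the ratio $(x+1)P(x+1)/P(x)$ is nonincreasing on the support. Thus $x!\,P(x)$ is log-concave. Consequently $P(x)P(M-x)=\binom Mxy_M(x)$, where $y_M$ is symmetric about $M/2$ and nonincreasing in $|x-M/2|$. On the other hand,

$$\frac{G(x)^2+G(M-x)^2}{2G(x)G(M-x)}$$

increases with $|x-M/2|$.

Let $X'$ be an independent copy of $X$. By (T),

$$\frac{E[G(X)^2\mid X+X'=M]}{E[G(X)G(X')\mid X+X'=M]}\le Z_M:=\frac{\sum_x\binom MxG(x)^2}{\sum_x\binom MxG(x)G(M-x)}.$$

So (18) follows once $Z_M\le1.3$ for all $M$.

For $M=0,\dots,5$, direct evaluation gives $1,\ 1.147,\ 1.226,\ 1.260,\ 1.267,\ 1.260$ to three decimals. For larger $M$ we use the bounds on the logarithmic mean, $G(x)^2\le1/[(x+1)(x+2)]$ and $G(x)\ge1/(x+\frac32)$. The numerator of $Z_M$ is then at most $(2^{M+2}-M-3)/[(M+1)(M+2)]$. By Jensen's inequality the denominator is at least $2^{M+2}/(M^2+5M+9)$. Hence

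$$Z_M\le\Big(1-\frac{M+3}{2^{M+2}}\Big)\Big(1+\frac{2M+7}{(M+1)(M+2)}\Big).$$

At $M=6$ this is less than 1.293. For $M\ge7$ the second factor is at most $93/72<1.3$. This proves (18).

By Parseval's identity, $\sum_{j\ge1}\gamma_j$ is the variance of $\Delta^2g$ under $P_0$ divided by its squared mean. For $f(S)$ it is at most 0.3 by (18). For $S_\Delta$ we have $\Delta^2g(x)=G(x)+G(K-2-x)$, and both $X$ and $K-2-X$ are hypergeometric under $P_0$. The triangle inequality for standard deviations gives the same bound 0.3.

Next we bound the coefficients in (9) for binary images, where $A=-N$ and $j+2\le N/2$. Put $B=N-K$. The term $j=1$ requires $K\ge3$, and

$$w_1z_1=\frac{(N-1)(B-K)}{3(N-2)(B-2)}\le\frac13.$$

Terms with $j\ge2$ require $N\ge8$. With $l=j+2$, both $l(N-l)$ and $(l-1)(N-l+1)$ increase for $l\le N/2$. Therefore

$$w_j\le w_2=\frac{(N-1)(N-2)}{6(N-3)(N-4)}\le0.35.$$

Thus $r^{-2}\le1+0.35\cdot0.3=1.105$, and $r>0.95$.

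For $a=\infty$ we have $w_j\le\frac13$ for $j\ge1$. Hence $r^{-2}\le1.1$ and $r_*>0.95$. Finally, summing the series $I_j(3)=e^{-3}\sum_x3^x\delta_j(x)/x!$ gives $I_0=0.2662$, $I_1=0.0635$ and $I_2=0.0266$ to four decimals. Then $t_1>0.056$ and $t_2>0.007$, so $\Phi(3)>1.063$ and $r_*<0.97$. ∎

## 4 Application to the two groups of examples

The examples in [1] fall into two groups:

I. all representative configurations at one length scale;

II. one pattern at all length scales.

**Group I (property 4).** Fix $\chi$. There are of order $n^{\chi-1}$ occupation vectors, and only $O(n^{\chi-2})$ of them have two equal entries. Every representative configuration without equal entries corresponds to exactly $\chi!$ vectors. The weighting of [1] thus differs from the weighting $a=1$ by $O(1/n)$ in total variation.

The variables $f(S)/n$ and $h/n$ are bounded. For $a=1$ the vector $(p_i)=(n_i/n)$ becomes uniform on the simplex, and these variables tend to

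$$\frac1\chi\Big(\ln\chi+\sum_i p_i\ln p_i\Big)\qquad\text{and}\qquad\frac{\chi\sum_i p_i^2-1}{\chi-1}.$$

Both limits have positive variance. So the two weightings have the same limiting correlation, namely (16) with $a=1$. Property 1 gives the lower bound. ∎

For four cells, the case studied in [1], the series (16) reads $1+0.0340+0.0100+0.0018+0.0008+\cdots$. The limiting coefficient is 0.977.

**Group II (property 5).** Take an $L\times L$ pattern, with $L$ prime, containing one solid $s\times s$ cluster of $n=s^2$ pixels. As in [1], at scale $k$ the pattern is repeated periodically to size $kL\times kL$, so that $\chi=L^2$.

By (1), $h$ is $\chi/(\chi-1)$ times the variance-to-mean ratio of the cell counts. Likewise, $f(S)$ is the mean of $\ln n_i!$ minus $\bar g$ of the mean count. Here $\bar g$ is the piecewise linear interpolation of $\ln x!$.

For $k<L$ the cell corners run once through all positions modulo $L$. If $s\le k\le L-s$, exactly $(k-s+1)^2$ cells contain a whole cluster and exactly $(k+s-1)^2$ cells meet one. Hence, for fixed $s$, as $L\to\infty$ with $k/L\to x\in(0,1)$,

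$$h\to n(1-x^2),\qquad f(S)\to x^2\ln n!-\bar g(nx^2).$$

No cell holds more than $n$ objects, so both measures are bounded uniformly in $k$ and $L$. Their correlation over $k=1,\dots,L$ therefore tends to that of the two limit functions, with $x$ uniform on $(0,1)$.

Now let $s\to\infty$. By Stirling's formula, the second function divided by $n$ tends uniformly to $-2x^2\ln x$. Elementary integration gives

$$\operatorname{Var}(1-x^2)=\frac4{45},\qquad \operatorname{Var}(x^2\ln x)=\frac{37}{10125},\qquad \operatorname{Cov}(1-x^2,\,-x^2\ln x)=-\frac2{675}.$$

The correlation thus tends to $-1/\sqrt{37}$. It is negative for large $s$ and all sufficiently large primes $L$. ∎

In conclusion, the two observations of [1] have different status. At a fixed length scale, strong correlation holds for every number of objects and cells under all the weights (2). For $a\le1$ and for $a=\infty$, the worst case is approached by infinite systems and is determined exactly. Across length scales, a single compact cluster already destroys the correlation.

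Three cases are not settled here. For $1<a<\infty$ the bound 0.9286 is not claimed to be optimal. For $f(S)$ on binary images, the optimal constant is only located between 0.95 and $r_*$, the upper end following from the limit $K\to\infty$. For representative configurations we have found the limit at each fixed $\chi$, but no bound uniform in both $n$ and $\chi$.

## References

1. Z. Garncarek, R. Piasecki, Eur. Phys. J. Appl. Phys. **5**, 243 (1999); arXiv:cond-mat/0005447.
2. R. Piasecki, Physica A **277**, 157 (2000); arXiv:cond-mat/0008313.
3. R. Piasecki, M.T. Martin, A. Plastino, Physica A **307**, 157 (2002); arXiv:cond-mat/0107471.
4. L. Holst, Biometrika **59**, 137 (1972).
5. M.P. Quine, J. Robinson, Ann. Statist. **13**, 727 (1985).
6. S.M. Mirakhmedov, arXiv:2208.11545; arXiv:2209.04281.
7. D.H. Wolpert, D.R. Wolf, Phys. Rev. E **52**, 6841 (1995); E. Archer, I.M. Park, J. Pillow, arXiv:1302.0328.
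8. P. Harremoës, F. Topsøe, IEEE Trans. Inf. Theory **47**, 2944 (2001).
9. G. Afendras, N. Papadatos, V. Papathanasiou, Bernoulli **17**, 507 (2011); G. Afendras, N. Balakrishnan, N. Papadatos, arXiv:1408.1849.
10. E.A. Carlen, M.C. Carvalho, M. Loss, Acta Math. **191**, 1 (2003); P. Caputo, ALEA **4**, 205 (2008).
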